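\documentclass[11pt]{report}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{recall}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{recall}
\newtheorem*{recall}{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CVP}{\mathrm{GapCVP}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Hardness of compact $U(1)$ lattice gauge theory\\ in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that compact $U(1)$ lattice gauge theory on finite subsets of $\Z^4$,
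with the Wilson action and free boundary conditions, is at least as hard to
simulate as the approximate closest vector problem. This holds at every fixed,
sufficiently large inverse coupling. More precisely, from a lattice in $\R^n$
and a target point we construct a subset of $\Z^4$ on which one $2\times2$
Wilson loop reveals whether the target is close to the lattice or far from it.

It follows that a polynomial-time sampler for the model, or a polynomial-time
approximation of its partition function on $N$ sites within a factor
$\exp(N^{1-\delta})$, would solve the gap closest vector problem with factor
$\sqrt{n/\log n}$ in the worst case. Under the standard assumption that this
problem is hard, no cluster algorithm, and no other algorithm, does for this
gauge theory what the Swendsen--Wang dynamics does for the Ising model.
\end{abstract}

%======================================================================
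\chapter{Introduction and results}

This paper is about the computational complexity of \emph{compact $U(1)$
lattice gauge theory}, also known as compact quantum electrodynamics \cite{Wi}.
Given a finite set $\Lambda\subset\Z^4$, a configuration $\theta$ assigns an
angle to each edge of $\Lambda$. At \emph{inverse coupling} $\beta>0$ the
configurations are distributed according to
\[
d\mu(\theta)\;=\;\frac1Z\,
\exp\Bigl(\beta\sum_{p}\cos\theta(\partial p)\Bigr)\,d\theta ,
\]
where $p$ runs over the unit squares with all corners in $\Lambda$ and
$\theta(\partial p)$ is the oriented sum of the angles around $p$. One would
like to sample from $\mu$, to approximate the partition function $Z$, and to
estimate the \emph{Wilson loop expectations}
$W(\gamma)=\int\cos\theta(\gamma)\,d\mu$ for closed paths $\gamma$.

The model is abelian and ferromagnetic. It has no sign problem and no
frustration, since $\theta=0$ maximizes all summands at once. The ferromagnetic
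Ising model has the same features, and for it the corresponding tasks can be
solved in polynomial time on \emph{every} graph and at \emph{every} temperature
\cite{JS,RW}. In fact, the cluster algorithm of Swendsen and Wang \cite{SW}
suffices \cite{GuJ}. Non-local algorithms for the $U(1)$ gauge theory have been
sought for more than thirty years, see Section~\ref{sec:known}, but none of
them comes with such a guarantee. To our knowledge it has been open whether an
algorithm with such a guarantee can exist.

We answer this question in the negative, under a standard worst-case
assumption. In the problem $\CVP_\alpha$ one is given a lattice
$\LL\subset\R^n$, a point $t$ and a radius $r$, and one has to distinguish
$\dist(t,\LL)\le r$ from $\dist(t,\LL)>\alpha r$. The main theorem, which is
unconditional, shows that this distance can be read off from a single small
Wilson loop.

\begin{recall}[Theorem~\ref{th:main}]
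There are absolute constants $\beta_0,C_0$ and a deterministic polynomial-time
algorithm with the following property. Its input is a basis of a lattice
$\LL\subset\R^n$ and a point $t\in\R^n$, all with dyadic rational entries. Its
output is a finite set $\Lambda\subset\Z^4$ and a loop $\gamma$ in $\Lambda$,
the boundary of a $2\times2$ square. With $d=\dist(t,\LL)$ we have, for all
$\beta\ge\beta_0$,
\begin{itemize}
\item $W(\gamma)\ge\exp\bigl(-C_0(1+d^2)/\beta\bigr)$ \quad if $d\le\sqrt n$,
\item $0\le W(\gamma)\le e^{-n}$ \quad if $d\ge12\sqrt{\beta n}$.
\end{itemize}
\end{recall}

All plaquettes carry the same coupling, and this coupling does not grow with
the input. The instance is encoded only in the shape of $\Lambda$. For the
three tasks above we obtain the following.

\begin{recall}[Theorem~\ref{th:hard}]
Fix a rational $\beta\ge\beta_0$ and $\delta>0$. Suppose that a randomized
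algorithm does one of the following for all finite $\Lambda\subset\Z^4$.
\begin{itemize}
\item[\rm(a)] It estimates $2\times2$ Wilson loop expectations with error
$\eps$, in time polynomial in the input size and $1/\eps$.
\item[\rm(b)] It samples from $\mu$ with error $\eps$, in time polynomial in
the input size and $1/\eps$.
\item[\rm(c)] It approximates $Z$ within a factor $\exp(|\Lambda|^{1-\delta})$
in polynomial time.
\end{itemize}
Then $\CVP_{c\sqrt{n/\log n}}$ can be solved in randomized polynomial time for
every $c>0$. If {\rm(a)} or {\rm(b)} is available only for $\eps=1/100$, the
same conclusion holds for $\CVP_{C_1\sqrt n}$ with an absolute constant $C_1$.
The statements remain true with ``quantum'' in place of ``randomized''.
\end{recall}

The assumption that these problems are hard is weaker than the worst-case
assumptions on the shortest vector problem that underlie lattice-based
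cryptography \cite{MR,Re}. Moreover, $\CVP_{n^{1/2-\eps}}$ is NP-hard for every
fixed $\eps>0$; see \cite{Mar} and the references given there.

Two limitations should be kept in mind. We do not prove NP-hardness, and
$\CVP_{\sqrt{n/\log n}}$ is not expected to be NP-hard \cite{GG}. Also, our
sets $\Lambda$ have many holes. The theorems exclude algorithms that work on
all regions, as the Ising algorithms do, but they say nothing about boxes or
tori.

Let us outline the proof. The expectation $W(\gamma)$ is a weighted sum over
the integer surfaces with boundary $\gamma$. We design $\Lambda$ so that every
such surface writes $t$ as a lattice vector plus an error, and so that the
error can be seen on a few distinguished plaquettes. This gives the upper
bound. The difficulty is the lower bound. A surface that carries out the
necessary arithmetic has polynomially large area, and at fixed $\beta$ its
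weight is exponentially small in this area. We therefore give the surface so
much room to fluctuate that two independent copies of it typically share only
$O(1+d^2)$ plaquettes. A second moment argument in the style of Garban and
Spencer \cite{GS} then shows that $W(\gamma)$ is controlled by this overlap
instead of the area.

Chapter~\ref{ch:loops} contains the two estimates for Wilson loops. In
Chapter~\ref{ch:networks} we translate $(\LL,t)$ into a local system of linear
forms with many nearly disjoint solutions. In Chapter~\ref{ch:four} we realize
this system by surfaces in $\Z^4$ and prove the theorems.

%======================================================================
\chapter{Detailed introduction}

Here we fix the notation for the model and for the computational problems, and
we review earlier work. Throughout, $|\cdot|$ denotes the Euclidean norm or the
cardinality, $|\cdot|_\infty$ is the maximum norm, and $e_1,\dots,e_n$ is the
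standard basis of $\R^n$.

\section{The model}

A \emph{region} is a finite set $\Lambda\subset\Z^4$. Its \emph{edges} and
\emph{plaquettes} are the unit segments and unit squares of $\Z^4$ with all
corners in $\Lambda$. Each of them has a fixed reference orientation. A
\emph{$1$-chain} is an integer combination of edges, a \emph{$2$-chain} is an
integer combination of plaquettes, and $\partial$ is the usual boundary map.
We write $S(p)$ for the coefficient of $p$ in $S$, and $\supp S$ for the set of
plaquettes with $S(p)\neq0$.

Let $\T=\R/2\pi\Z$. A configuration $\theta$ assigns an element
$\theta_e\in\T$ to every edge, and we put
$\theta(\gamma)=\sum_e\gamma(e)\theta_e$ for a $1$-chain $\gamma$. With the
normalized Haar measure $d\theta$ we define
\[
Z=Z(\Lambda):=\int\exp\Bigl(\beta\sum_p\cos\theta(\partial p)\Bigr)\,d\theta ,
\]
and $\mu$ and $W(\gamma)$ are as in the introduction.

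The modified Bessel functions $I_k=I_k(\beta)$ are given by
\begin{equation}\label{eq:bessel}
e^{\beta(z+1/z)/2}\;=\;\sum_{k\in\Z}I_k\,z^k,\qquad z\neq0 .
\end{equation}
They are positive, even in $k$ and strictly decreasing in $|k|$. If we insert
\eqref{eq:bessel} with $z=e^{i\theta(\partial p)}$ for every plaquette and
integrate, we get the character expansion
\begin{equation}\label{eq:char}
Z\cdot W(\gamma)\;=\;\sum_{S:\,\partial S=\gamma}\ \prod_p I_{S(p)} .
\end{equation}
In particular $0\le W(\gamma)\le1$.

Let $\xi\in[-\pi,\pi]$ have density proportional to $e^{\beta\cos x}$. Then
$\lambda_k:=I_k/I_0=\E\,e^{ik\xi}$. The inequalities
$2x^2/\pi^2\le1-\cos x\le x^2/2$ give $\E\,\xi^2=O(1/\beta)$, and hence
\begin{equation}\label{eq:lambda}
1-O(k^2/\beta)\;\le\;\lambda_k\;\le\;1\qquad\text{for }\beta\ge1,
\end{equation}
with an absolute implied constant.

\section{The computational problems}

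A region is given as a list of its points. An algorithm \emph{samples with
error $\eps$} if its output can be coupled with $\theta\sim\mu$ such that, with
probability at least $1-\eps$, all angles agree up to $\eps$. A Markov chain
that mixes in polynomial time, and can be simulated to this accuracy in
polynomial time, yields such an algorithm. Algorithms that estimate a number
are required to succeed with probability at least $3/4$, which can be
increased by taking medians.

An instance of $\CVP_\alpha$, where $\alpha=\alpha(n)$, consists of a
nonsingular matrix $B\in\Z^{n\times n}$, a point $t\in\Z^n$ and a rational
$r>0$. Let $\LL=B\Z^n$. The instance is \emph{close} if $\dist(t,\LL)\le r$ and
\emph{far} if $\dist(t,\LL)>\alpha r$, and we are promised that one of these
cases occurs. We will rescale instances by powers of two. For this reason we
call $(\LL,t)$ a \emph{dyadic pair} if it is given by $B$ and $t$ with entries
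in $2^{-m}\Z$ for some $m\ge0$. We always take $m$ minimal, so that it is
bounded by the input size.

\section{Known results}\label{sec:known}

Several algorithms have been designed to speed up simulations of the
four-dimensional $U(1)$ theory. Examples are multi-scale updates \cite{ABLSU},
dynamical parameters \cite{KRW} and a surface version of the worm algorithm
\cite{KW}. Their performance has been studied numerically.

For the gauge group $\Z_2$, Malacan \cite{Mal} proved exponential lower bounds
on the mixing time of local and block dynamics on tori. Such bounds do not
apply to general algorithms. De las Cuevas, D\"ur, Briegel and Martin-Delgado
\cite{DDBM} showed that the \emph{exact} evaluation of the partition function
of the four-dimensional $\Z_2$ theory is \#P-hard if the couplings may be tuned
individually. Xu et al.\ \cite{XDDBM} showed that the four-dimensional $U(1)$
theory with tuned couplings reproduces the partition functions of many
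continuous models. Concerning \emph{approximation} in the ferromagnetic case,
Goldberg and Jerrum \cite{GoJ} proved that the Ising model on a binary matroid
is at least as hard as counting independent sets in bipartite graphs. We know
of no earlier hardness of approximation for the $U(1)$ theory with positive
couplings.

On the side of lattices, our construction imitates the periodic Gaussian
\[
t\;\longmapsto\;\sum_{x\in t+\LL}e^{-|x|^2}\Big/\sum_{x\in\LL}e^{-|x|^2}.
\]
Aharonov and Regev \cite{AR} used this function to separate close from far
points, on the basis of a tail bound of Banaszczyk \cite{Ba}. Stephens-Davidowitz
\cite{SD} showed that sampling from centered discrete Gaussians suffices to
approximate the shortest vector within a factor of order $\sqrt{n/\log n}$. In
these works the basis and the variance are part of the input and have
arbitrary precision. The new point here is that the same separation is produced
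by one fixed, local, ferromagnetic interaction at a fixed positive temperature.
Finally, we recall that an algorithm for $\CVP_\alpha$ also solves the gap
shortest vector problem with the same factor \cite{GMSS}.

%======================================================================
\chapter{Bounds on Wilson loops}\label{ch:loops}

We bound $W(\gamma)$ from both sides in terms of the $2$-chains with boundary
$\gamma$. The region $\Lambda$ and the $1$-chain $\gamma$ are arbitrary. Both
bounds adapt known methods, and we give full proofs because we need them for
general chains.

\section{A lower bound}

The first bound says that $W(\gamma)$ is large if $\gamma$ can be spanned in
many almost disjoint ways.

\begin{lemma}\label{lem:lower}
For every $K$ there are constants $\beta_1,C$ such that the following holds for
$\beta\ge\beta_1$. Let $S$ be a random $2$-chain with $\partial S=\gamma$ and
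$|S(p)|\le K$ for all $p$, and let $S'$ be an independent copy of $S$. Then
\[
W(\gamma)\;\ge\;
\Bigl(\E\exp\bigl(\tfrac C\beta\,|\supp S\cap\supp S'|\bigr)\Bigr)^{-1/2}.
\]
\end{lemma}

For spin systems, where $S$ is a path, this approach is due to Garban and
Spencer \cite{GS}, who build on an estimator of Abbe, Massouli\'e, Montanari,
Sly and Srivastava \cite{AMMSS}. It uses the following inequality of Messager,
Miracle-Sol\'e and Pfister \cite{MMP}, proved by Ginibre's duplication of
variables \cite{Gi}. For a family of angles $\eta=(\eta_p)$, let
$\langle\,\cdot\,\rangle_\eta$ be the expectation for the density proportional
to $\exp\bigl(\beta\sum_p\cos(\theta(\partial p)-\eta_p)\bigr)$.

\begin{lemma}\label{lem:mmp}
For every $\eta$ we have
$|\langle e^{i\theta(\gamma)}\rangle_\eta|\le W(\gamma)$.
\end{lemma}

\begin{proof}
It suffices to show $W(\gamma)-\langle\cos(\theta(\gamma)-a)\rangle_\eta\ge0$
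for every $a\in\R$. Up to a positive factor, this difference equals
\[
\iint\bigl(\cos\theta(\gamma)-\cos(\theta'(\gamma)-a)\bigr)
\exp\Bigl(\beta\sum_p\bigl[\cos\theta(\partial p)
+\cos(\theta'(\partial p)-\eta_p)\bigr]\Bigr)\,d\theta\,d\theta' .
\]
Substitute $\theta=u-v$ and $\theta'=u+v$. This map is a surjective
endomorphism of a torus, so it preserves the Haar measure. Choose real
representatives of the $\eta_p$ and put $s(u)=\sin(u(\gamma)-a/2)$ and
$c_p(u)=\cos(u(\partial p)-\eta_p/2)$. By the addition formulas the integral
becomes
\[
\iint2\,s(u)s(v)\exp\Bigl(2\beta\sum_pc_p(u)c_p(v)\Bigr)\,du\,dv .
\]
Expanding the exponential turns it into a series of squares with nonnegative
coefficients.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We work on a joint probability space for $\theta$ and $\eta$. Let $\theta$ be
uniformly distributed, let the $\xi_p$ be independent copies of $\xi$ that are
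independent of $\theta$, and set $\eta_p=\theta(\partial p)+\xi_p$. The
conditional expectation given $\eta$ is then $\langle\,\cdot\,\rangle_\eta$.
Write $\lambda(R)=\prod_p\lambda_{R(p)}$ for a $2$-chain $R$ and define
\[
T(\eta)\;=\;\sum_R\frac{\P(S=R)}{\lambda(R)}\,
\exp\Bigl(-i\sum_pR(p)\,\eta_p\Bigr).
\]
Every $R$ that contributes satisfies
$\sum_pR(p)\theta(\partial p)=\theta(\gamma)$. Hence
$T(\eta)e^{i\theta(\gamma)}=T((\xi_p)_p)$, and therefore
\[
\E\bigl[T(\eta)e^{i\theta(\gamma)}\bigr]=1
\qquad\text{and}\qquad
\E|T(\eta)|^2=\E\,\frac{\lambda(S-S')}{\lambda(S)\lambda(S')} .
\]
By Lemma~\ref{lem:mmp} and the Cauchy--Schwarz inequality,
\[
1\;=\;\E\bigl[T(\eta)\langle e^{i\theta(\gamma)}\rangle_\eta\bigr]
\;\le\;W(\gamma)\,\bigl(\E|T(\eta)|^2\bigr)^{1/2}.
\]
A plaquette outside $\supp S\cap\supp S'$ contributes the factor $1$ to
$\lambda(S-S')/(\lambda(S)\lambda(S'))$. Any other plaquette contributes at
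most $\lambda_K^{-2}$, where we may assume that $K$ is an integer. By
\eqref{eq:lambda}, this is at most $e^{C/\beta}$ for $\beta\ge\beta_1$.
\end{proof}

\section{An upper bound}

The second bound is an analogue of Banaszczyk's tail bound \cite{Ba}. It is
obtained with imaginary shifts, as in the work of McBryan and Spencer
\cite{MS}.

\begin{lemma}\label{lem:upper}
Let $\beta\ge1$. Let vectors $\phi_p\in\R^n$ be attached to the plaquettes such
that $|\phi_p|\le n^{-1/2}$ and $\sum_p\langle y,\phi_p\rangle^2\le3|y|^2$ for
all $y\in\R^n$. Suppose that $x(S):=\sum_pS(p)\phi_p$ has length at least
$12\sqrt{\beta n}$ whenever $\partial S=\gamma$. Then $W(\gamma)\le e^{-n}$.
\end{lemma}

\begin{proof}
Let $h_p\in\R$ and put $z=e^{h_p+i\theta(\partial p)}$ in \eqref{eq:bessel}.
The left-hand side then has modulus
\[
e^{\beta\cosh h_p\cos\theta(\partial p)}
\;\le\;e^{\beta(\cosh h_p-1)}\,e^{\beta\cos\theta(\partial p)} .
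\]
We multiply over all $p$, multiply by $e^{-i\theta(\gamma)}$ and integrate.
This gives
\begin{equation}\label{eq:tilt}
\sum_{S:\,\partial S=\gamma}e^{\sum_ph_pS(p)}\prod_pI_{S(p)}
\;\le\;Z\exp\Bigl(\beta\sum_p(\cosh h_p-1)\Bigr).
\end{equation}
For a unit vector $y$ choose $h_p=\sqrt{n/\beta}\,\langle y,\phi_p\rangle$.
Then $|h_p|\le1$, so $\cosh h_p-1\le h_p^2$, and the right-hand side of
\eqref{eq:tilt} is at most $Ze^{3n}$.

The unit sphere has a $\frac12$-net with at most $5^n$ points. For every $S$
with $\partial S=\gamma$, some point $y$ of this net satisfies
$\langle y,x(S)\rangle\ge|x(S)|/2$, and then $\sum_ph_pS(p)\ge6n$. Summing
\eqref{eq:tilt} over the net and using \eqref{eq:char}, we obtain
$e^{6n}W(\gamma)\le5^ne^{3n}\le e^{5n}$.
\end{proof}

%======================================================================
\chapter{Representation by networks}\label{ch:networks}

We now turn a dyadic pair into a local system of linear forms. The
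combinations of these forms will later become the $2$-chains of
Chapter~\ref{ch:loops}.

A \emph{network} consists of a finite set $V$ of \emph{variables}, a
\emph{root} $v_0\in V$ and a finite family $F$ of \emph{terms}. A term is a
nonempty formal sum $\pm v_1\pm\dots\pm v_j$ of variables. We call its summands
\emph{occurrences}, and we also regard the term as an element of $\Z^V$. The
network is \emph{simple} if no variable occurs twice in the same term. Each
term is declared either \emph{hard} or \emph{soft}.

A \emph{current} is a vector $k\in\Z^F$ with
\[
\sum_{f\in F}k_f\,f\;=\;v_0\qquad\text{in }\Z^V .
\]
It is \emph{bounded} if $|k_f|\le2$ for all $f$. We write $V(k)$ for the set of
variables that occur in some term $f$ with $k_f\neq0$.

The network \emph{represents} $(\LL,t)$ if there is a homomorphism
$\Phi\colon\Z^V\to\R^n$ such that
\begin{itemize}
\item[(R1)] $\Phi(v_0)=t$, and $\Phi(f)\in\LL$ for every hard term $f$,
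\item[(R2)] $|\Phi(f)|\le n^{-1/2}$ for every soft term $f$, and
$\sum_{f\text{ soft}}\langle y,\Phi(f)\rangle^2\le3|y|^2$ for all $y\in\R^n$.
\end{itemize}
Finally, a \emph{$\Delta$-layout} is a map $\pi\colon V\cup F\to\Z^4$ which is
at most $\Delta$-to-one and satisfies $|\pi(v)-\pi(f)|_\infty\le\Delta$
whenever $v$ occurs in $f$.

\begin{theorem}\label{th:network}
There is an absolute integer $\Delta$ such that, given a dyadic pair $(\LL,t)$,
one can compute in polynomial time a simple network that represents $(\LL,t)$,
together with a $\Delta$-layout. If $d=\dist(t,\LL)\le\sqrt n$, this network
has a random bounded current $k$ such that, for an independent copy $k'$,
\[
\E\exp\bigl(\kappa\,|V(k)\cap V(k')|\bigr)\;\le\;
\exp\bigl(192\,\kappa\,(1+d^2)\bigr),\qquad0\le\kappa\le\tfrac1{48}.
\]
\end{theorem}

The random current depends on a closest lattice vector. It is used only in the
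analysis and need not be computable.

The proof has two steps. We first build a network in which two independent
currents share few \emph{soft} terms. Then we replace every occurrence by a
thick wire, which separates the currents on the hard terms as well.

\section{An arithmetic network}

\begin{lemma}\label{lem:arith}
Given a dyadic pair $(\LL,t)$, one can compute in polynomial time a network that
represents $(\LL,t)$ and a map $\pi_0\colon V\cup F\to\Z^3$ with the following
properties.
\begin{itemize}
\item[\rm(i)] Every term has at most three occurrences, and every soft term has
exactly one. Every variable has at most six occurrences, at least one of them
in a hard term.
\item[\rm(ii)] The map $\pi_0$ is at most six-to-one, and
$|\pi_0(v)-\pi_0(f)|_\infty\le1$ if $v$ occurs in $f$.
\item[\rm(iii)] If $d\le\sqrt n$, there is a random bounded current $k$ such
that $\E\,e^{aJ}\le e^{2a(1+d^2)}$ for $0\le a\le1$. Here $k'$ is an
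independent copy of $k$, and $J$ is the number of soft terms with
$k_fk'_f\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The items.} Let the entries of $B$ and $t$ lie in $2^{-m}\Z$ and put
$q=\lceil\sqrt n\,\rceil$. Choose an integer $H$, polynomial in the input size,
with $2^H>\|B^{-1}\|\,(|t|+\sqrt n)$. Let $a_0=t$, and let $a_1,\dots,a_s$ be
the following list of vectors:
\begin{itemize}
\item the \emph{hard items} $2^hBe_i$, for $1\le i\le n$ and $0\le h<H$;
\item the \emph{soft items}, namely $M_l:=q^2(l+1)^2$ copies of
$q^{-1}2^{-l}e_i$, for each $1\le i\le n$ and $0\le l\le m$.
\end{itemize}
The soft items have length at most $n^{-1/2}$ and satisfy
\begin{equation}\label{eq:soft}
\sum_{a_j\text{ soft}}\langle y,a_j\rangle^2
\;=\;|y|^2\sum_{l=0}^m(l+1)^24^{-l}\;\le\;\tfrac{80}{27}\,|y|^2\;\le\;3|y|^2 .
\end{equation}

\emph{The network.} All $a_j$ lie in $\omega\Z^n$ with $\omega=q^{-1}2^{-m}$.
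Let $\ell$ be the least integer with $\omega2^\ell>\sum_{j=0}^s|a_j|_\infty$.
List the vectors $\omega2^he_i$, $1\le i\le n$, $0\le h<\ell$, in the
lexicographic order of $(i,h)$ as $g_1,\dots,g_\nu$. If $a\in\omega\Z^n$ and
$|a|_\infty<\omega2^\ell$, the signed binary expansions of the coordinates give
digits $a(b)\in\{0,\pm1\}$ with $a=\sum_ba(b)g_b$.

The variables are $x_{j,b}$ and $u_{j,b}$ for $0\le j\le s$ and $1\le b\le\nu$.
The root is $v_0=u_{0,\nu}$. With $u_{j,0}:=0$, and with zero summands omitted,
the terms are
\begin{align*}
A_{j,b}&=u_{j,b-1}+a_j(b)\,x_{j,b}-u_{j,b},\\
C_{j,b}&=x_{j,b-1}+x_{j,b-1}-x_{j,b}
   &&\text{if }b>1\text{ and }g_b=2g_{b-1},\\
D_{j,b}&=x_{j,b}-x_{j+1,b}&&\text{if }j<s,\\
R_j&=u_{j,\nu}&&\text{if }j\ge1 .
\end{align*}
The term $R_j$ is soft if $a_j$ is a soft item. All other terms are hard. We
place $R_j$ at $(j,\nu,0)$, and every object with index $(j,b)$ at $(j,b,0)$.
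Then (i) and (ii) hold.

Define $\Phi(x_{j,b})=g_b$ and $\Phi(u_{j,b})=\sum_{b'\le b}a_j(b')g_{b'}$. This
map vanishes on the terms $A_{j,b}$, $C_{j,b}$ and $D_{j,b}$. Moreover,
$\Phi(R_j)=a_j$ and $\Phi(v_0)=t$. Together with \eqref{eq:soft} this gives
(R1) and (R2).

\emph{Currents.} Suppose that $t=\sum_{j\ge1}k_ja_j$ with $k_j\in\{0,\pm1\}$.
We claim that some bounded current has the coefficient $k_j$ on $R_j$ for all
$j\ge1$. Put $k_0=-1$ and $\sigma_j=\sum_{j'\le j}k_{j'}a_{j'}$, so that
$\sigma_{-1}=\sigma_s=0$. Telescoping in $b$ and summing by parts in $j$, we
find
\begin{equation}\label{eq:remainder}
\sum_{j\ge1}k_jR_j+\sum_{j,b}k_jA_{j,b}-\sum_{j<s,\,b}\sigma_j(b)D_{j,b}
\;=\;v_0+\sum_{j,b}\rho_{j,b}\,x_{j,b},
\end{equation}
where $\rho_{j,b}=k_ja_j(b)+\sigma_{j-1}(b)-\sigma_j(b)$. We have
$|\rho_{j,b}|\le3$ and $\sum_b\rho_{j,b}\,g_b=0$ for each $j$.

Fix $j$ and a coordinate $i$. For $0\le h<\ell$, write $\rho_h$ and $x_h$ for
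$\rho_{j,b}$ and $x_{j,b}$, where $g_b=\omega2^he_i$. Since
$\sum_h\rho_h2^h=0$, the carries
\[
c_h\;=\;2^{-h}\sum_{h'<h}\rho_{h'}2^{h'},\qquad0\le h\le\ell,
\]
are integers. They satisfy $|c_h|<3$, $c_0=c_\ell=0$ and
$2c_{h+1}-c_h=\rho_h$. Therefore
\[
\sum_{h=0}^{\ell-1}\rho_hx_h\;=\;\sum_{h=1}^{\ell-1}c_h\,(2x_{h-1}-x_h).
\]
So the last sum in \eqref{eq:remainder} can be cancelled by terms $C_{j,b}$
with coefficients of modulus at most $2$, and the claim follows.

\emph{The random current.} Let $t=Bz+x$ with $z\in\Z^n$ and $|x|=d\le\sqrt n$.
Then $|z|_\infty<2^H$, so $Bz$ is a combination of hard items with coefficients
in $\{0,\pm1\}$. Since $x\in2^{-m}\Z^n$, we can write
\[
q\,|x_i|\;=\;\sum_{l=0}^mr_{i,l}\,2^{-l},\qquad
r_{i,0}=\lfloor q|x_i|\rfloor\le M_0,\qquad r_{i,l}\in\{0,1\}\ \text{ for }l\ge1 .
\]
Independently for all $(i,l)$, choose a uniformly random set of $r_{i,l}$ among
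the $M_l$ copies of $q^{-1}2^{-l}e_i$. Give these items the sign of $x_i$ as
coefficient, and give the other copies the coefficient $0$. The claim turns the
resulting representation of $t$ into a random bounded current.

Let $X$ be the size of the intersection of two independent uniform $r$-subsets
of a set with $M$ elements. Then $\E\binom Xj\le\binom rj(r/M)^j$, and thus
\[
\E\,e^{aX}=\sum_{j\ge0}(e^a-1)^j\,\E\binom Xj\le\exp\bigl((e^a-1)\,r^2/M\bigr).
\]
The number $J$ is a sum of independent variables of this kind, and
\[
\sum_{i,l}\frac{r_{i,l}^2}{M_l}\;\le\;d^2+\frac n{q^2}\sum_{l\ge1}\frac1{(l+1)^2}
\;\le\;d^2+1 .
\]
Since $e^a-1\le2a$ for $0\le a\le1$, this proves (iii).
\end{proof}

\section{Random paths}

We need random paths with prescribed endpoints such that two of them rarely
meet. We use the classical fact that oriented random walks in four dimensions
have exponential intersection tails, see \cite{CD,BPP}.

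Let $w\ge1$ be an integer, $U_0=\{0,\dots,w-1\}^3$ and $U=\{0,\dots,2w\}^3$.
Let $Y_0=0,Y_1,\dots,Y_w$ be a random walk whose steps are independent and
uniform on $\{0,1\}^3$. For $y,z\in U_0$, the \emph{random path from $y$ to
$z$} is
\[
X_\tau\;=\;\Bigl\lfloor\frac{(2w-\tau)y+\tau z}{2w}\Bigr\rfloor
+Y_{\min(\tau,\,2w-\tau)},\qquad0\le\tau\le2w ,
\]
where we round each coordinate. We have $X_0=y$, $X_{2w}=z$, $X_\tau\in U$ and
$|X_\tau-X_{\tau-1}|_\infty\le2$. The two \emph{halves} of the path are the
time intervals $[0,w]$ and $[w,2w]$.

\begin{lemma}\label{lem:paths}
Let $X$ and $X'$ be random paths with independent walks $Y$ and $Y'$. Their
endpoints may be random, but are independent of the walks. Let $N$ be the
number of times $\tau$ in one fixed half with $X_\tau=X'_\tau$. Then
\[
\E\,e^{aN}\;\le\;\exp\bigl(4a\,\P(N\ge1)\bigr)\qquad\text{for }0\le a\le\tfrac14 .
\]
If the four endpoints are independent and uniform on $U_0$, then
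$\P(N\ge1)\le16/w^2$.
\end{lemma}

\begin{proof}
Condition on the endpoints. In either half, $N$ counts the indices
$j\in\{0,\dots,w\}$ at which $Y_j-Y'_j$ takes a prescribed value that depends
on $j$. An increment of $Y-Y'$ over $j\ge1$ steps takes any given value with
probability at most $\bigl(\binom{2j}j4^{-j}\bigr)^3\le(\pi j)^{-3/2}$, and
$\sum_{j\ge1}(\pi j)^{-3/2}<\frac12$. By the strong Markov property we get
$\P(N>j)\le2^{-j}\,\P(N\ge1)$. This remains true after averaging over the
endpoints. For $a\le\frac14$ it follows that
\[
\E\,e^{aN}=1+(e^a-1)\sum_{j\ge0}e^{aj}\,\P(N>j)
\le1+\frac{e^a-1}{1-e^a/2}\,\P(N\ge1)\le1+4a\,\P(N\ge1).
\]

For the second statement fix $\tau$. One of the two endpoints of $X$ has weight
at least $\frac12$ in the definition of $X_\tau$. If everything else is fixed,
the map from this endpoint to $X_\tau$ is at most two-to-one in each
coordinate. Hence $\P(X_\tau=X'_\tau)\le8/w^3$. A half contains $w+1\le2w$
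times, which gives the bound.
\end{proof}

\section{Proof of Theorem~\ref{th:network}}

Start with the network of Lemma~\ref{lem:arith}. We call its occurrences
\emph{wires}. A wire $e$ has a variable $v_e$, a term $f_e$ and a sign
$\eps_e$, and it is hard or soft according to $f_e$. Let $w$ be the least
integer such that there are at most $w^2$ wires.

\paragraph{The thick network.}
The new variables are $(v,z)$ for every old variable $v$, and $(e,\tau,z)$ for
every wire $e$ and $1\le\tau\le2w$. In both cases $z$ runs over $U$. We set
$(e,0,z):=(v_e,z)$, and the root is $(v_0,0)$. The new terms are the
\emph{bonds}
\[
(e,\tau,z')-(e,\tau-1,z),\qquad1\le\tau\le2w,\quad z,z'\in U,\quad|z-z'|_\infty\le2,
\]
and the \emph{copies}
\[
(f,z)\;:=\;\sum_{e:\,f_e=f}\eps_e\,(e,2w,z)
\]
of the old terms. A hard term $f$ has a copy for every $z\in U$. A soft term has
only the copy $(f,0)$. The copies of soft terms are soft, and all other new
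terms are hard. This network is simple and has polynomial size.

Extend $\Phi$ by $(v,z)\mapsto\Phi(v)$ and $(e,\tau,z)\mapsto\Phi(v_e)$. Then
the bonds are mapped to $0$ and $(f,z)$ is mapped to $\Phi(f)$. Every old soft
term has exactly one copy, so the new network again represents $(\LL,t)$.

\paragraph{The layout.}
Define
\[
\pi(e,\tau,z)\;=\;\Bigl(\tau,\ z+\Bigl\lfloor
\frac{(2w-\tau)\,\pi_0(v_e)+\tau\,\pi_0(f_e)}2\Bigr\rfloor\Bigr)\;\in\;\Z\times\Z^3 .
\]
For $\tau=0$ this depends only on $v_e$ and $z$, as it must. All variables of a
copy $(f,z)$ are placed at $(2w,z+w\pi_0(f))$, and the two variables of a bond
are at distance at most $3$. If $\pi(e,\tau,z)=(\tau,y)$, then
$|y-w\pi_0(v_e)|_\infty\le4w$. By Lemma~\ref{lem:arith}(i) and (ii), only
boundedly many wires satisfy this for a given $y$, and each of them has at most
one variable at $(\tau,y)$. Finally, every new variable occurs in boundedly
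many terms. If we place every term at the position of one of its variables, we
therefore obtain a $\Delta$-layout with an absolute constant $\Delta$.

\paragraph{The random current.}
Assume $d\le\sqrt n$ and let $k$ be the random current of
Lemma~\ref{lem:arith}(iii). Independently of $k$, choose points
$\zeta_v,\zeta_f\in U_0$ for all old variables and terms as follows. We set
$\zeta_{v_0}=0$, and $\zeta_f=0$ for soft $f$. All other points are independent
and uniform. For each wire $e$ let $X^e$ be a random path from $\zeta_{v_e}$ to
$\zeta_{f_e}$, with independent walks for different wires. Let $\Gamma_e$ be the
sum of the $2w$ bonds $(e,\tau,X^e_\tau)-(e,\tau-1,X^e_{\tau-1})$. This sum
telescopes, and so
\[
\sum_fk_f\Bigl((f,\zeta_f)-\sum_{e:\,f_e=f}\eps_e\Gamma_e\Bigr)
\;=\;\sum_fk_f\sum_{e:\,f_e=f}\eps_e\,(v_e,\zeta_{v_e})\;=\;(v_0,0).
\]
The last equality is the image of $\sum_fk_ff=v_0$ under the map
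$v\mapsto(v,\zeta_v)$. No new term appears twice on the left-hand side. Hence
we have defined a random bounded current $\hat k$ of the thick network. Every
variable in $V(\hat k)$ has the form $(e,\tau,X^e_\tau)$ with $k_{f_e}\neq0$.

\paragraph{The overlap.}
Let primes denote an independent copy of the whole construction, and condition
on $k$ and $k'$. Call a wire \emph{relevant} if it is hard, or if it is one of
the $J$ soft wires with $k_{f_e}k'_{f_e}\neq0$. Let $N_{e,1}$ and $N_{e,2}$ be
the numbers of meetings of $X^e$ and $X'^e$ in the two halves. Then
\begin{equation}\label{eq:overlap}
|V(\hat k)\cap V(\hat k')|\;\le\;\sum_{e\text{ relevant}}(N_{e,1}+N_{e,2}).
\end{equation}
Indeed, a common variable with $\tau\ge1$ is a meeting in a wire that both
currents use, and such a wire is relevant. A common variable $(v,z)$ forces
$\zeta_v=\zeta'_v$. This is a meeting at time $0$ in a hard wire of $v$, which
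exists by Lemma~\ref{lem:arith}(i).

The wires are the edges of a bipartite multigraph of maximum degree at most
six. By K\H{o}nig's edge colouring theorem they can be partitioned into six
matchings. Treating the two halves separately, we split the summands of
\eqref{eq:overlap} into twelve classes, each consisting of independent random
variables. H\"older's inequality and Lemma~\ref{lem:paths} with $a=12\kappa$
give
\[
\E\Bigl[e^{\kappa|V(\hat k)\cap V(\hat k')|}\Bigm|k,k'\Bigr]\;\le\;
\exp\Bigl(4\kappa\sum_{e\text{ relevant}}\ \sum_{i=1,2}\P(N_{e,i}\ge1)\Bigr).
\]
There are at most $w^2$ hard wires with $v_e\neq v_0$, and by
Lemma~\ref{lem:paths} they contribute at most $32$ to the double sum. The wires
of $v_0$ contribute at most $12$, and the relevant soft wires at most $2J$. We
average over $k$ and $k'$ and apply Lemma~\ref{lem:arith}(iii) with
$a=8\kappa$. This yields
\[
\E\,e^{\kappa|V(\hat k)\cap V(\hat k')|}\;\le\;e^{176\kappa}\,\E\,e^{8\kappa J}
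\;\le\;e^{192\kappa(1+d^2)},
\]
and Theorem~\ref{th:network} is proved.\qed

%======================================================================
\chapter{Hardness in four dimensions}\label{ch:four}

It remains to pass from networks to regions. After this has been done in
Section~\ref{sec:embed}, the main theorem follows from the bounds of
Chapter~\ref{ch:loops}. The last section contains the consequences for
algorithms.

\section{Networks as surfaces}\label{sec:embed}

Every term will become a sphere with holes, and every variable a branched tube
that connects its holes. Spheres and tubes are a familiar way to write linear
equations as a $2$-complex; see for instance Ding, Kyng, Probst Gutenberg and
Zhang \cite{DKPZ}. We need an embedding into $\Z^4$ in which all pieces have
bounded size.

\begin{lemma}\label{lem:embed}
For every integer $\Delta\ge1$ there is a constant $K$ with the following
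property. Given a simple network with a $\Delta$-layout, one can compute in
polynomial time a region $\Lambda$, a $2\times2$ loop $\gamma$ in $\Lambda$,
distinct plaquettes $p_f$ and signs $s_f$, $f\in F$, such that the following
statements hold.
\begin{itemize}
\item[\rm(i)] If $S$ is a $2$-chain of $\Lambda$ with $\partial S=\gamma$, then
$k_f=s_fS(p_f)$ defines a current.
\item[\rm(ii)] To every bounded current $k$ one can assign a $2$-chain $S_k$
with $\partial S_k=\gamma$ and $|S_k(p)|\le K$ for all $p$, such that
$|\supp S_k\cap\supp S_{k'}|\le K\,|V(k)\cap V(k')|$ for all $k,k'$.
\item[\rm(iii)] For every integer $\ell\ge1$ one can compute, in time
polynomial in $\ell$ and the input size, a region $\Lambda_\ell\supset\Lambda$
with $16\ell+4$ additional plaquettes. They form a disc with boundary $\gamma$
that meets the plaquettes of $\Lambda$ only in $\gamma$.
\end{itemize}
\end{lemma}

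\begin{proof}
In this proof ``bounded'' means bounded in terms of $\Delta$. Colour $V\cup F$
greedily with boundedly many colours $c(\cdot)\in\{1,\dots,\chi\}$, so that
distinct objects whose positions have $|\cdot|_\infty$-distance at most
$3\Delta+1$ receive different colours. Give the root a colour that no other
object has. Let $M=2\chi+2$. Write $\R^4=\R^2\times\R^2$ and
$\pi=(\pi',\pi'')$, and put
\[
\square(y)=My+[-M\Delta,\,M(\Delta+1)]^2,\qquad y\in\Z^2 .
\]

\emph{The pieces.} For a variable $v$ define the unit square
\[
Q_v=M\pi'(v)+(2c(v),1)+[0,1]^2
\]
in the first factor. For a term $f$ define two points in the second factor and
a three-dimensional box by
\[
z_f^-=M\pi''(f)+(2c(f),0),\qquad z_f^+=z_f^-+(1,0),\qquad
G_f=\square(\pi'(f))\times[z_f^-,z_f^+].
\]
If $v$ occurs in $f$, let $z_{f,v}$ be $z_f^+$ or $z_f^-$ according to the sign
of the occurrence. The squares $Q_v$ of the variables of $f$ lie in the
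interior of $\square(\pi'(f))$. They are pairwise disjoint, because these
variables have different colours. Let $\Sigma_f$ be the boundary surface of
$G_f$ with the open squares $Q_v\times\{z_{f,v}\}$ removed. It is a sphere with
holes.

For a variable $v$ consider the horizontal segment
$M\pi''(v)+[-M\Delta,M(\Delta+1)]\times\{1\}$ in the second factor, and let
$r_v$ be its left endpoint. Join each point $z_{f,v}$ to this segment by a
vertical segment. The terms that contain $v$ have different colours, so the
vertical segments lie on different lines. We obtain a tree $T_v$ that has $r_v$
and the points $z_{f,v}$ among its leaves. The \emph{tube} of $v$ is
$\Theta_v=\partial Q_v\times T_v$.

\emph{Intersections.} The box or tube of an object $a$ lies in
$\square(\pi'(a))\times\square(\pi''(a))$. So two of these sets can meet only
if the positions of their objects have distance at most $2\Delta+1$.

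If two tubes meet, the first coordinate modulo $M$ shows that their variables
have the same colour, so they coincide. If two boxes meet, the third coordinate
modulo $M$ shows in the same way that they coincide. Now let $\Theta_v$ meet
$G_g$. A common point has fourth coordinate divisible by $M$. It therefore lies
over a vertical segment of $T_v$, which belongs to a term $f$ containing $v$.
The third coordinate shows $c(f)=c(g)$. Since
$|\pi(f)-\pi(g)|_\infty\le3\Delta+1$, we conclude $f=g$. Thus the surfaces
$\Sigma_f$ and the tubes $\Theta_v$ are pairwise disjoint, except that
$\Theta_v$ is attached to $\Sigma_f$ along the boundary circle
$\partial Q_v\times\{z_{f,v}\}$ when $v$ occurs in $f$.

\emph{The region.} Dilate the whole construction by the factor $2$, keeping the
names of all pieces. Let $\Omega$ be the union of the surfaces $\Sigma_f$ and
the tubes $\Theta_v$, and set $\Lambda=\Omega\cap\Z^4$. The plaquettes of
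$\Lambda$ are exactly the unit squares contained in $\Omega$. To see this, take
a plaquette of $\Lambda$ in the directions $i,j$, and let $y$ be its corner with
$y_i$ and $y_j$ odd. The smallest closed cell of the grid $2\Z^4$ that contains
$y$ contains the plaquette. This cell lies in $\Omega$, because $\Omega$ is a
union of closed cells of that grid.

Orient every $\partial Q_v$ counterclockwise. Put
$\gamma_v=\partial Q_v\times\{r_v\}$ and $\gamma=\gamma_{v_0}$. The faces of
$G_f$ over $z_f^+$ and $z_f^-$ appear in $\partial G_f$ with opposite
orientations. Hence $\Sigma_f$ can be oriented such that, as a chain,
\begin{equation}\label{eq:sigma}
\partial\Sigma_f\;=\;\sum_{v\text{ in }f}f(v)\;\partial Q_v\times\{z_{f,v}\},
\end{equation}
where $f(v)=\pm1$ is the coefficient of $v$ in $f$. Let $p_f$ be any plaquette
of $\Sigma_f$ and let $s_f=\Sigma_f(p_f)$.

\emph{Proof of} (i). Let $\partial S=\gamma$. An interior edge of $\Sigma_f$
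does not lie on $\gamma$. It belongs to exactly two plaquettes of $\Lambda$,
and both lie in $\Sigma_f$. Since $\Sigma_f$ is a connected surface, the part
of $S$ in $\Sigma_f$ equals $k_f\Sigma_f$ with $k_f=s_fS(p_f)$. The rest of $S$
is supported in the tubes.

For a variable $v$ fix a counterclockwise unit edge $b_v$ of $\partial Q_v$.
For a $1$-chain, let $\psi_v$ be the sum of its coefficients on the edges
$b_v\times\{z\}$ with $z\in T_v\cap\Z^2$. The functional $\psi_v$ vanishes on
the boundary of every plaquette of every tube. It equals $1$ on each circle
$\partial Q_v\times\{z\}$ of $\Theta_v$, and it vanishes on the circles of the
other tubes. Applying $\psi_v$ to $\partial S=\gamma$ and using
\eqref{eq:sigma}, we see that the coefficient of $v$ in $\sum_fk_ff$ is $1$ for
$v=v_0$ and $0$ otherwise. So $k$ is a current.

\emph{Proof of} (ii). For each variable $v$ of $f$, add to $\Sigma_f$ the
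suitably oriented part of $\Theta_v$ over the path in $T_v$ from $z_{f,v}$ to
$r_v$. We get a chain $\Sigma_f^*$ with coefficients in $\{0,\pm1\}$ and
$\partial\Sigma_f^*=\sum_vf(v)\gamma_v$. Then $S_k=\sum_fk_f\Sigma_f^*$ has
boundary $\gamma$. Its coefficients are bounded, because every variable occurs
in boundedly many terms. A plaquette in $\supp S_k\cap\supp S_{k'}$ lies either
in $\Theta_v$, or in $\Sigma_f$ for a term $f$ containing $v$, for some
$v\in V(k)\cap V(k')$. For each $v$ there are boundedly many such plaquettes.

\emph{Proof of} (iii). Before the dilation, let $r=r_{v_0}$ and
$r'=r-(\ell,0)$, and add the disc
\[
\bigl(\partial Q_{v_0}\times[r',r]\bigr)\;\cup\;\bigl(Q_{v_0}\times\{r'\}\bigr).
\]
It avoids all boxes, since its fourth coordinate is $1$ modulo $M$. It avoids
the tubes of the other variables, since the root has its own colour. It meets
$\Theta_{v_0}$ only in $\gamma$. After the dilation it has $4(4\ell+1)$
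plaquettes. Let $\Lambda_\ell$ be the set of integer points of the enlarged set
$\Omega$. As before, $\Lambda_\ell$ has no further plaquettes.
\end{proof}

\section{The result}

\begin{theorem}\label{th:main}
There are absolute constants $\beta_0,C_0$ such that, given a dyadic pair
$(\LL,t)$ in $\R^n$, one can compute in polynomial time a region $\Lambda$ and a
$2\times2$ loop $\gamma$ in $\Lambda$ with the following property. With
$d=\dist(t,\LL)$ we have, for all $\beta\ge\beta_0$,
\begin{itemize}
\item $W(\gamma)\ge\exp\bigl(-C_0(1+d^2)/\beta\bigr)$ \quad if $d\le\sqrt n$,
\item $0\le W(\gamma)\le e^{-n}$ \quad if $d\ge12\sqrt{\beta n}$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:embed} to the network of Theorem~\ref{th:network}. Since
$\Delta$ is an absolute constant, so are $K$ and the corresponding constants
$\beta_1$ and $C$ of Lemma~\ref{lem:lower}. Let
\[
C_0=96\,CK\qquad\text{and}\qquad\beta_0=\max\{1,\beta_1,20C_0\}.
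\]

Suppose that $d\le\sqrt n$, and let $k$ be the random current of
Theorem~\ref{th:network}. We use Lemma~\ref{lem:lower} for the random chain
$S_k$ of Lemma~\ref{lem:embed}(ii). Since $\kappa:=CK/\beta\le1/48$, we get
\[
W(\gamma)\;\ge\;\Bigl(\E\,e^{\kappa|V(k)\cap V(k')|}\Bigr)^{-1/2}
\;\ge\;e^{-96\kappa(1+d^2)}\;=\;e^{-C_0(1+d^2)/\beta}.
\]

Suppose now that $d\ge12\sqrt{\beta n}$. Put $\phi_{p_f}=s_f\Phi(f)$ for the
soft terms $f$, and $\phi_p=0$ for all other plaquettes. By (R2), these vectors
satisfy the two size conditions of Lemma~\ref{lem:upper}. If
$\partial S=\gamma$, let $k$ be the current given by Lemma~\ref{lem:embed}(i).
Applying $\Phi$ to $\sum_fk_ff=v_0$ and using (R1), we find
\[
x(S)\;=\;\sum_{f\text{ soft}}k_f\Phi(f)\;=\;t-\sum_{f\text{ hard}}k_f\Phi(f)\;\in\;t+\LL .
\]
Thus $|x(S)|\ge d$, and Lemma~\ref{lem:upper} gives $W(\gamma)\le e^{-n}$.
\end{proof}

\section{Applications}

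To treat the partition function, we first express the Wilson loop through two
partition functions at the same coupling.

\begin{lemma}\label{lem:ratio}
Let $\Lambda$, $\gamma$ and $\Lambda_\ell$ be as in Lemma~\ref{lem:embed}, and
let $A=16\ell+4$. Then
\[
\biggl|\,W(\gamma)-\frac1{2\lambda_1^A}
\Bigl(\frac{Z(\Lambda_\ell)}{I_0^A\,Z(\Lambda)}-1\Bigr)\biggr|
\;\le\;\sum_{j\ge2}\Bigl(\frac{\lambda_j}{\lambda_1}\Bigr)^A ,
\]
where $W$ refers to $\Lambda$. For fixed $\beta$, the right-hand side decays
exponentially in $\ell$.
\end{lemma}

\begin{proof}
Orient the added disc $D$ such that $\partial D=\gamma$. As in the proof of
Lemma~\ref{lem:embed}(i), a $2$-chain of $\Lambda_\ell$ without boundary
restricts to a multiple of $D$ on the disc. These chains are therefore exactly
the chains $S-jD$, where $j\in\Z$ and $S$ is a $2$-chain of $\Lambda$ with
$\partial S=j\gamma$. By \eqref{eq:char},
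\begin{equation}\label{eq:ratio}
\frac{Z(\Lambda_\ell)}{I_0^A\,Z(\Lambda)}\;=\;\sum_{j\in\Z}\lambda_j^A\,W(j\gamma)
\;=\;1+2\lambda_1^AW(\gamma)+2\sum_{j\ge2}\lambda_j^A\,W(j\gamma).
\end{equation}
The inequality follows from $0\le W(j\gamma)\le1$. Its right-hand side is at
most $(\lambda_2/\lambda_1)^{A-1}\sum_{j\ge2}\lambda_j/\lambda_1$, where
$\lambda_2<\lambda_1$ and the series converges.
\end{proof}

\begin{theorem}\label{th:hard}
Fix a rational $\beta\ge\beta_0$ and $\delta>0$. Suppose that a randomized
algorithm does one of the following for all regions $\Lambda$.
\begin{itemize}
\item[\rm(a)] It estimates $2\times2$ Wilson loop expectations with error
$\eps$, in time polynomial in the input size and $1/\eps$.
\item[\rm(b)] It samples from $\mu$ with error $\eps$, in time polynomial in
the input size and $1/\eps$.
\item[\rm(c)] It approximates $Z$ within a factor $\exp(|\Lambda|^{1-\delta})$
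in polynomial time.
\end{itemize}
Then $\CVP_{c\sqrt{n/\log n}}$ can be solved in randomized polynomial time for
every $c>0$. If {\rm(a)} or {\rm(b)} is available only for $\eps=1/100$, the
same conclusion holds for $\CVP_{C_1\sqrt n}$ with an absolute constant $C_1$.
The statements remain true with ``quantum'' in place of ``randomized''.
\end{theorem}

\begin{proof}
We first show that (b) and (c) each imply (a) for the pairs $(\Lambda,\gamma)$
of Theorem~\ref{th:main}.

The loop $\gamma$ has eight edges. If $\theta'$ is a sample with error $\eps$,
then $|\E\cos\theta'(\gamma)-W(\gamma)|\le10\eps$. An average over
$O(\eps^{-2})$ samples thus estimates $W(\gamma)$ with error $11\eps$.

In case (c), apply the algorithm to the union of $R$ translates of a region
$\Lambda$ at mutual distance at least $2$. The logarithm of its partition
function is $R\log Z(\Lambda)$. So we obtain $\log Z(\Lambda)$ with error
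$R^{-\delta}|\Lambda|^{1-\delta}$, and any inverse polynomial relative accuracy
for $Z(\Lambda)$ can be reached in polynomial time. Choose
$\ell=O(\log(1/\eps))$ such that the error in Lemma~\ref{lem:ratio} is at most
$\eps/2$. Then $\lambda_1^A\ge\eps^{O(1)}$, and the ratio \eqref{eq:ratio} is at
most $\sum_j\lambda_j<\infty$. Relative accuracy $\eps^{O(1)}$ for $Z(\Lambda)$
and $Z(\Lambda_\ell)$ therefore determines $W(\gamma)$ with error $\eps$. The
numbers $I_0$ and $I_1$ are computed from their power series.

Now let $(B,t,r)$ be an instance of $\CVP_\alpha$, where $\alpha$ is one of the
two factors in the theorem, and put $\varrho=48\sqrt{\beta n}/\alpha$. The
closest vector problem in bounded dimension can be solved in polynomial time
\cite{Ka}. So we may assume that $n$ is large, and in particular that
$\varrho\le\sqrt n$. Multiply the instance by a power of two such that
$\varrho/4\le r\le\varrho$, and apply Theorem~\ref{th:main}. A far instance has
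$d>\alpha\varrho/4=12\sqrt{\beta n}$, and hence $W(\gamma)\le e^{-n}$. A close
instance has $d\le\varrho$, and hence
\[
W(\gamma)\;\ge\;\exp\Bigl(-\frac1{20}-\frac{48^2\,C_0\,n}{\alpha^2}\Bigr).
\]
For $\alpha=c\sqrt{n/\log n}$ this is at least $n^{-O(1)}$, so an inverse
polynomial $\eps$ separates the two cases. For $\alpha=C_1\sqrt n$ with
$C_1=48\sqrt{20C_0}$ it is at least $e^{-1/10}>0.9$, so the error $11/100$
suffices. All reductions used here are classical, which gives the quantum
version as well.
\end{proof}

\begin{remark}
Some lower bound on $\beta$ is needed. Every edge interacts with at most $18$
others. For small $\beta$ the single-edge heat-bath dynamics therefore
satisfies Dobrushin's condition and mixes rapidly on every region. We have not
tried to optimize $\beta_0$, and we do not know whether the hardness extends
down to the deconfinement transition.
\end{remark}

\begin{remark}
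Both theorems hold in every dimension at least four, since $\Z^4$ is a
coordinate subspace of the higher-dimensional lattices. In two dimensions the
plaquette angles are independent and all three tasks are easy. Our construction
uses the fourth dimension in Lemma~\ref{lem:paths} and in
Lemma~\ref{lem:embed}, and it does not decide the three-dimensional case.
\end{remark}

%======================================================================
\begin{thebibliography}{99}

\bibitem{AMMSS} E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly and
N.~Srivastava, \emph{Group synchronization on grids}, Math. Stat. Learn. 1
(2018), 227--256.

\bibitem{ABLSU} S.~L.~Adler, G.~Bhanot, T.~Lippert, K.~Schilling and
P.~Ueberholz, \emph{Defeating critical slowing down for Abelian gauge
dynamics}, Nuclear Phys. B 368 (1992), 745--754.

\bibitem{AR} D.~Aharonov and O.~Regev, \emph{Lattice problems in
$\mathrm{NP}\cap\mathrm{coNP}$}, J. ACM 52 (2005), 749--765.

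\bibitem{Ba} W.~Banaszczyk, \emph{New bounds in some transference theorems in
the geometry of numbers}, Math. Ann. 296 (1993), 625--635.

\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres, \emph{Unpredictable paths
and percolation}, Ann. Probab. 26 (1998), 1198--1211.

\bibitem{CD} J.~T.~Cox and R.~Durrett, \emph{Oriented percolation in dimensions
$d\ge4$: bounds and asymptotic formulas}, Math. Proc. Cambridge Philos. Soc. 93
(1983), 151--162.

\bibitem{DDBM} G.~De las Cuevas, W.~D\"ur, H.~J.~Briegel and
M.~A.~Martin-Delgado, \emph{Unifying all classical spin models in a lattice
gauge theory}, Phys. Rev. Lett. 102 (2009), 230502.

\bibitem{DKPZ} M.~Ding, R.~Kyng, M.~Probst Gutenberg and P.~Zhang,
\emph{Hardness results for Laplacians of simplicial complexes via sparse-linear
equation complete gadgets}, Proc. ICALP 2022.

\bibitem{GS} C.~Garban and T.~Spencer, \emph{Continuous symmetry breaking along
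the Nishimori line}, J. Math. Phys. 63 (2022), 093302.

\bibitem{Gi} J.~Ginibre, \emph{General formulation of Griffiths' inequalities},
Comm. Math. Phys. 16 (1970), 310--328.

\bibitem{GoJ} L.~A.~Goldberg and M.~Jerrum, \emph{Approximating the Tutte
polynomial of a binary matroid and other related combinatorial polynomials},
J. Comput. System Sci. 79 (2013), 68--78.

\bibitem{GG} O.~Goldreich and S.~Goldwasser, \emph{On the limits of
nonapproximability of lattice problems}, J. Comput. System Sci. 60 (2000),
540--563.

\bibitem{GMSS} O.~Goldreich, D.~Micciancio, S.~Safra and J.-P.~Seifert,
\emph{Approximating shortest lattice vectors is not harder than approximating
closest lattice vectors}, Inform. Process. Lett. 71 (1999), 55--61.

\bibitem{GuJ} H.~Guo and M.~Jerrum, \emph{Random cluster dynamics for the Ising
model is rapidly mixing}, Ann. Appl. Probab. 28 (2018), 1292--1313.

\bibitem{JS} M.~Jerrum and A.~Sinclair, \emph{Polynomial-time approximation
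algorithms for the Ising model}, SIAM J. Comput. 22 (1993), 1087--1116.

\bibitem{Ka} R.~Kannan, \emph{Minkowski's convex body theorem and integer
programming}, Math. Oper. Res. 12 (1987), 415--440.

\bibitem{KRW} W.~Kerler, C.~Rebbi and A.~Weber, \emph{Dynamical-parameter
algorithm for $U(1)$ gauge theory}, Nuclear Phys. B Proc. Suppl. 42 (1995).

\bibitem{KW} T.~Korzec and U.~Wolff, \emph{A worm-inspired algorithm for the
simulation of Abelian gauge theories}, PoS(Lattice 2010)029.

\bibitem{Mal} A.~Malacan, \emph{Slow and rapid mixing in $\Z_2$ hyperlattice
gauge theory}, arXiv:2611.19051 (2026).

\bibitem{Mar} D.~E.~Martin, \emph{NP-hardness of ideal lattice problems},
arXiv:2609.15813 (2026).

\bibitem{MS} O.~A.~McBryan and T.~Spencer, \emph{On the decay of correlations in
$SO(n)$-symmetric ferromagnets}, Comm. Math. Phys. 53 (1977), 299--302.

\bibitem{MMP} A.~Messager, S.~Miracle-Sol\'e and C.~Pfister, \emph{Correlation
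inequalities and uniqueness of the equilibrium state for the plane rotator
ferromagnetic model}, Comm. Math. Phys. 58 (1978), 19--29.

\bibitem{MR} D.~Micciancio and O.~Regev, \emph{Worst-case to average-case
reductions based on Gaussian measures}, SIAM J. Comput. 37 (2007), 267--302.

\bibitem{RW} D.~Randall and D.~Wilson, \emph{Sampling spin configurations of an
Ising system}, Proc. SODA 1999, 959--960.

\bibitem{Re} O.~Regev, \emph{On lattices, learning with errors, random linear
codes, and cryptography}, J. ACM 56 (2009), Art.~34.

\bibitem{SD} N.~Stephens-Davidowitz, \emph{Discrete Gaussian sampling reduces to
CVP and SVP}, Proc. SODA 2016, 1748--1764.

\bibitem{SW} R.~H.~Swendsen and J.-S.~Wang, \emph{Nonuniversal critical dynamics
in Monte Carlo simulations}, Phys. Rev. Lett. 58 (1987), 86--88.

\bibitem{Wi} K.~G.~Wilson, \emph{Confinement of quarks}, Phys. Rev. D 10 (1974),
2445--2459.

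\bibitem{XDDBM} Y.~Xu, G.~De las Cuevas, W.~D\"ur, H.~J.~Briegel and
M.~A.~Martin-Delgado, \emph{The $U(1)$ lattice gauge theory universally connects
all classical models with continuous variables, including background gravity},
arXiv:1010.2041 (2010).

\end{thebibliography}

\end{document}
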